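\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sch}{\mathfrak{S}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Guo--Lin pattern bound\\[4pt]
for Schubert polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guo and Lin bounded the number of monomials of a Schubert polynomial
$\Sch_w(x)$ from below by a combination of twelve pattern counts of $w$.
They derived this from a bound for dual characters of flagged Weyl modules,
proved by means of three algorithms. We give a short proof of both bounds,
in which the required exponent vectors are written down explicitly and are
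distinct by inspection. We also sharpen the bound for patterns of length
five, and give a counterexample to a related positivity conjecture.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $S_n$ be the group of permutations of
$[n]$. The Schubert polynomials $\Sch_w(x)$, $w\in S_n$, of Lascoux and
Sch\"utzenberger \cite{LS} are determined by
$\Sch_{n\cdots21}(x)=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and the rule
$\Sch_w=\partial_i\Sch_{ws_i}$ for $w(i)<w(i+1)$. Here $s_i$ is the
transposition of $i$ and $i+1$, and $\partial_if=(f-s_if)/(x_i-x_{i+1})$.

A \emph{support} of a polynomial is the exponent vector of a monomial that
occurs in it. Let $\theta_w$ be the number of supports of $\Sch_w(x)$. Fink,
M\'esz\'aros and St.~Dizier \cite{FMS} showed that $\theta_w$ also counts the
lattice points of the Newton polytope. For a permutation $u$, let $p_u(w)$ be
the number of subsequences of $w(1)\cdots w(n)$ that are order-isomorphic to
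$u$. Our aim is a simple proof of the following theorem.

\begin{theo}[{Guo--Lin \cite[Theorem 1.1]{GL}}]\label{main}
Every $w\in S_n$ satisfies
\begin{align}
\theta_w\ge{}& 1+p_{132}(w)+p_{1432}(w)+p_{13254}(w)+3p_{14253}(w)\nonumber\\
&+p_{14352}(w)+4p_{15243}(w)+p_{15324}(w)+2p_{15342}(w)\label{bound}\\
&+p_{15432}(w)+p_{24153}(w)+2p_{25143}(w)+p_{35142}(w).\nonumber
\end{align}
\end{theo}

Earlier bounds concerned the principal specialization
$\nu_w=\Sch_w(1,\ldots,1)$, which is at least $\theta_w$. Weigandt \cite{Wei}
proved that $\nu_w\ge1+p_{132}(w)$; see \cite{ARY,MST} for other proofs. Gao
\cite{Gao} added the term $p_{1432}(w)$, and conjectured that $\nu_w$ is a
nonnegative combination of pattern counts. That conjecture has been proved for
several pattern-avoiding classes \cite{BGGL,Den,MT}.

Theorem \ref{main} comes from a statement about an arbitrary \emph{diagram}
$D\subseteq[n]\times[n]$. We call the elements of $D$ boxes, and number the
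rows from the top. Let $\chi_D(x)$ be the dual character of the flagged Weyl
module of $D$, recalled in Section \ref{sec2}, and let $\theta_D$ be its number
of supports. The \emph{type} of a column in a given set of rows is the word
read off in those rows from top to bottom, with $1$ for a box and $0$ for an
empty cell. A \emph{configuration} in $D$ is a choice of one of the following.
\begin{itemize}
\item[(A)] Rows $a<b$, and a column of type $01$ in them.
\item[(B)] Rows $a<b<c$, a column of type $010$ and a column of type $011$ in
them.
\item[(C)] Rows $a<b<c<d$, a column of type $01$ in rows $a,b$, and a column
of type $01$ in rows $c,d$. The two columns may coincide.
\end{itemize}
Denote the numbers of configurations of these three kinds by $r_1(D)$, $r_2(D)$
and $r_3(D)$. These are the statistics of \cite{GL}, where (B) and (C) are
subdivided according to the relative position of the two columns.

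\begin{theo}[{Guo--Lin \cite[Theorem 1.3]{GL}}]\label{diagram}
Every diagram $D$ satisfies
\[
\theta_D\ge1+r_1(D)+r_2(D)+r_3(D).
\]
\end{theo}

The bound $1+r_1(D)$ is due to M\'esz\'aros, St.~Dizier and Tanjaya \cite{MST},
who obtained it from a chain of diagrams, moving one box up by one step at a
time. Guo and Lin start with a chain of this kind and produce further diagrams
by two more algorithms. They then need six propositions to compare the
resulting exponent vectors, within each algorithm and between algorithms.

We also move boxes upward, but we always start from $D$ itself and
\emph{change only the rows of the configurations being counted}. Those rows can
then be read off from the exponent vector. Configurations on the same rows are
accounted for by varying how many boxes are moved. No algorithm, induction or
pairwise comparison is needed.

Theorem \ref{diagram} applies as well to the key polynomial $\kappa_\alpha(x)$
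of a weak composition $\alpha$. Put $z_+=\max(z,0)$.

\begin{theo}[{Guo--Lin \cite[Theorem 1.5]{GL}}]\label{key}
The number of supports of $\kappa_\alpha(x)$ is at least
\[
1+\sum_{a<b}(\alpha_b-\alpha_a)_+
+\sum_{a<b<c}(\alpha_b-\alpha_c)_+(\alpha_c-\alpha_a)_+
+\sum_{a<b<c<d}(\alpha_b-\alpha_a)_+(\alpha_d-\alpha_c)_+.
\]
\end{theo}

Section \ref{sec2} recalls the dual characters and determines their supports.
We prove Theorem \ref{diagram} in Section \ref{sec3}, and deduce Theorems
\ref{main} and \ref{key} in Section \ref{sec4}. The only outside results used
are the classical identities \eqref{classical}. Section \ref{sec5}, which is
not needed for these proofs, answers two questions from \cite{GL}.

\section{Dual characters of flagged Weyl modules}\label{sec2}

We use the determinantal construction of \cite{Mag}. For a diagram $C$, let
$C_j\subseteq[n]$ be the set of rows in which column $j$ has a box. The
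\emph{weight} $\wt(C)\in\mathbb Z^n$ lists the numbers of boxes in rows
$1,\ldots,n$. Write $C\le D$ if for each $j$ there is a bijection
$f\colon D_j\to C_j$ with $f(i)\le i$ for all $i\in D_j$. This is the
columnwise Gale order.

Let $Y=(y_{ij})$ be the $n\times n$ matrix with independent indeterminates for
$i\le j$ and zeros for $i>j$. Let $Y^R_S$ be its submatrix with rows $R$ and
columns $S$. The \emph{flagged Weyl module} $\mathcal M_D$ is the complex span
of the products
\[
\Delta_C=\prod_{j=1}^n\det Y^{C_j}_{D_j},\qquad C\le D.
\]
Give $y_{ij}$ the degree $e_i$, the $i$-th unit vector of $\mathbb Z^n$. Then
$\Delta_C$ is homogeneous of degree $\wt(C)$. The graded pieces of
$\mathcal M_D$ are its weight spaces, and its \emph{dual character} is
\[
\chi_D(x)=\sum_\alpha\dim(\mathcal M_D)_\alpha\,x^\alpha .
\]
The next fact is standard \cite{FMS}; we include its proof.

\begin{prop}\label{supp}
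The supports of $\chi_D(x)$ are the vectors $\wt(C)$ with $C\le D$.
\end{prop}

\begin{proof}
We need only see that $\Delta_C\neq0$ for $C\le D$. The nonzero terms of
$\det Y^{C_j}_{D_j}$ are $\pm\prod_{i\in D_j}y_{f(i),i}$, one for each bijection
$f$ as above. There is at least one such term, and distinct bijections give
distinct monomials.
\end{proof}

The Rothe diagram of $w$ is $D(w)=\{(i,w(k))\colon i<k,\ w(i)>w(k)\}$. The
skyline diagram of $\alpha$ is $D(\alpha)=\{(i,j)\colon j\le\alpha_i\}$, placed
in a large enough grid. By Kra\'skiewicz and Pragacz \cite{KP} and by Demazure
\cite{Dem} (see also \cite{RS}), respectively,
\begin{equation}\label{classical}
\chi_{D(w)}(x)=\Sch_w(x),\qquad \chi_{D(\alpha)}(x)=\kappa_\alpha(x).
\end{equation}

\section{Proof of Theorem \ref{diagram}}\label{sec3}

To \emph{lift} a box from row $b$ to row $a<b$ is to move it to an empty cell in
row $a$ of the same column, jumping over any boxes in between. This adds
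$e_a-e_b$ to the weight. A diagram $C$ obtained from $D$ by lifts satisfies
$C\le D$, so $\wt(C)$ is a support of $\chi_D(x)$. It is therefore enough to
obtain $r_1(D)+r_2(D)+r_3(D)$ distinct nonzero differences $\wt(C)-\wt(D)$. The
remaining support is $\wt(D)$.

Let $N_\varepsilon(a,b,\ldots)$ be the number of columns of $D$ of type
$\varepsilon$ in rows $a,b,\ldots$. Starting from $D$ each time, we do the
following.
\begin{itemize}
\item[(A)] Take $a<b$ and $1\le s\le N_{01}(a,b)$. Lift $s$ boxes from row $b$
to row $a$. The difference is
\[
s\,e_a-s\,e_b.
\]
\item[(B)] Take $a<b<c$, $1\le s\le N_{010}(a,b,c)$ and
$1\le t\le N_{011}(a,b,c)$. Lift from row $b$ to row $a$ in $s$ columns of type
$010$, and from row $c$ to row $a$ in $t$ columns of type $011$. The two groups
of lifts use different columns, so they do not interfere. The difference is
\[
(s+t)\,e_a-s\,e_b-t\,e_c.
\]
\item[(C)] Take $a<b<c<d$, $1\le s\le N_{01}(a,b)$ and $1\le t\le N_{01}(c,d)$.
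Lift $s$ boxes from row $b$ to row $a$, and $t$ boxes from row $d$ to row $c$.
The two groups of lifts use different rows, so they do not interfere. The
difference is
\[
s\,e_a-s\,e_b+t\,e_c-t\,e_d.
\]
\end{itemize}
The numbers of choices of the parameters in the three cases are
\[
\sum_{a<b}N_{01}(a,b),\qquad
\sum_{a<b<c}N_{010}(a,b,c)N_{011}(a,b,c),\qquad
\sum_{a<b<c<d}N_{01}(a,b)N_{01}(c,d),
\]
which are $r_1(D)$, $r_2(D)$ and $r_3(D)$ by definition. Each difference
determines its parameters. Indeed, the number of nonzero entries (two, three or
four) gives the case, their positions give the rows, and the negative entries
give $s$ and $t$. So the differences are distinct. \qed

\medskip
For example, $D(1432)$ has nonempty columns $\{2,3\}$ and $\{2\}$, and its weight
corresponds to $x_2^2x_3$. Case (A) gives $x_1x_2x_3$, $x_1^2x_3$ and $x_1x_2^2$,
and case (B) gives $x_1^2x_2$. These are all five monomials of $\Sch_{1432}(x)$.

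\section{Proofs of Theorems \ref{main} and \ref{key}}\label{sec4}

\subsection{Proof of Theorem \ref{main}}\label{sec41}

We match patterns with configurations as Guo and Lin do in
\cite[Section 4.1]{GL}, replacing their pictures by inequalities. Give column
$w(k)$ of $D(w)$ the label $k$. Then
\begin{equation}\label{rothe}
\text{row $i$ has a box in the column labelled $k$}
\iff i<k\ \text{ and }\ w(i)>w(k).
\end{equation}
The \emph{index set} of a configuration consists of its row numbers and its
column labels. For $u\in S_m$, let $\mu_u$ be the number of configurations in
$D(u)$ whose index set is all of $[m]$.

Suppose that $I$ is the set of positions of an occurrence of $u$ in $w$. By
\eqref{rothe}, the rows and columns of $D(w)$ indexed by $I$ form a copy of
$D(u)$. So exactly $\mu_u$ configurations in $D(w)$ have index set $I$. Summing
over $I$, and using \eqref{classical} and Theorem \ref{diagram}, we get
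\[
\theta_w\ge1+r_1(D(w))+r_2(D(w))+r_3(D(w))=1+\sum_u\mu_u\,p_u(w).
\]

It remains to bound $\mu_u$ from below. Each line of Table \ref{tab1} names rows
and column labels that together exhaust $[m]$, with the columns in the order in
which they appear in the definitions of (B) and (C). By \eqref{rothe}, they form
a configuration in $D(u)$ whenever the entries $u_i=u(i)$ satisfy the stated
inequalities. Different lines give different configurations, so $\mu_u$ is at
least the number of lines in which $u$ is listed. That number is the coefficient
of $p_u(w)$ in \eqref{bound}. \qed

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|l|l|l|l}
kind & rows & columns & inequalities & solutions $u$\\ \hline
(A) & $1,2$ & $3$ & $u_1<u_3<u_2$ & 132\\ \hline
(B) & $1,2,3$ & $3,4$ & $u_1<u_4<u_3<u_2$ & 1432\\
(B) & $1,2,3$ & $4,5$ & $u_1<u_5<u_3<u_4<u_2$ & 15342\\
(B) & $1,2,3$ & $5,4$ & $u_1<u_4<u_3<u_5<u_2$ & 15324\\
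(B) & $1,2,4$ & $3,5$ & $u_1<u_3<u_2$, \ $u_1<u_5<u_2,u_4$
    & 14253, 14352, 15243, 15342, 15432\\ \hline
(C) & $1,2,3,4$ & $3,5$ & $u_1<u_3<u_2$, \ $u_3<u_5<u_4$
    & 13254, 14253, 15243\\
(C) & $1,2,3,4$ & $4,5$ & $u_1<u_4<u_2$, \ $u_3<u_5<u_4$
    & 15243, 25143, 35142\\
(C) & $1,2,3,4$ & $5,5$ & $u_1<u_5<u_2$, \ $u_3<u_5<u_4$
    & 14253, 15243, 24153, 25143
\end{tabular}
\caption{Configurations in $D(u)$ that use every index.}\label{tab1}
\end{table}

\subsection{Proof of Theorem \ref{key}}

In $D(\alpha)$ we have $N_{01}(a,b)=(\alpha_b-\alpha_a)_+$. In rows $a<b<c$,
column $j$ has type $011$ when $\alpha_a<j\le\min(\alpha_b,\alpha_c)$, and type
$010$ when $\max(\alpha_a,\alpha_c)<j\le\alpha_b$. Both types occur exactly when
$\alpha_a<\alpha_c<\alpha_b$, and then there are $\alpha_c-\alpha_a$ and
$\alpha_b-\alpha_c$ such columns. Thus the three sums in the statement are
$r_1$, $r_2$ and $r_3$ of $D(\alpha)$. Now apply \eqref{classical} and Theorem
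\ref{diagram}. \qed

\section{Concluding remarks}\label{sec5}

There are unique integers $d_u$, indexed by nonempty permutations, such that
$\theta_w=1+\sum_ud_u\,p_u(w)$ for all $w$. We consider two questions about them
raised in \cite[Section 5.2]{GL}.

\subsection{All patterns of length five}

Guo and Lin found that $d_u\neq0$ for exactly $25$ permutations of length at most
five, and asked for a bound involving all of them. The method of Section
\ref{sec3} provides one.

\begin{theo}\label{sharp}
Inequality \eqref{bound} remains true after adding to its right-hand side the
value at $w$ of
\begin{align*}
&p_{12453}+p_{12534}+4p_{12543}+p_{13254}+2p_{13524}+3p_{13542}
 +p_{14523}+p_{14532}\\
&\quad+p_{15423}+2p_{15432}+p_{21453}+p_{21534}+4p_{21543}+p_{31524}+2p_{31542}.
\end{align*}
\end{theo}

The resulting coefficients are the values of $d_u$ in \cite[Table 3]{GL}, so
equality holds for $n\le5$.

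\begin{proof}
Let $D=D(w)$. We keep the differences (A) and (C), whose nonzero entries have
signs ${+}{-}$ and ${+}{-}{+}{-}$, and replace (B) by four families with other
sign sequences. Differences with distinct sign sequences or distinct rows cannot
coincide. So we fix the rows and omit them from the notation.

\emph{Signs ${+}{-}{-}$ and ${+}{+}{-}$ in rows $a<b<c$.}
Finite sets $P$ and $Q$ have disjoint subsets of sizes $s,t\ge1$ exactly when
$s\le|P|$, $t\le|Q|$ and $s+t\le|P\cup Q|$. There are
$|P||Q|-\binom{|P\cap Q|+1}2$ such pairs $(s,t)$. Apply this to the sets of
columns that allow the lifts $b\to a$ and $c\to a$, and then to those that allow
$c\to a$ and $c\to b$. We obtain
\[
(N_{010}+N_{011})(N_{001}+N_{011})-\tbinom{N_{011}+1}2
+(N_{001}+N_{011})(N_{001}+N_{101})-\tbinom{N_{001}+1}2
\]
differences. This exceeds the number $N_{010}N_{011}$ from (B) by at least the
sum of the first five terms in Table \ref{tab2}.

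\emph{Signs ${+}{-}{-}{-}$ in rows $a<b<c<d$.}
Lift to row $a$ from rows $b$, $c$, $d$, in columns of types $0100$, $0110$,
$0111$ respectively. This gives $N_{0100}N_{0110}N_{0111}$ differences.

\emph{Signs ${+}{+}{-}{-}$ in rows $a<b<c<d$.}
Put $N=N_{0011}$. Lifting both boxes in $t$ columns of type $0011$ gives the
entries $(t,t,-t,-t)$, for $1\le t\le N$. Let $\delta=1$ if the column labelled
$d$ has type $0010$, and $\delta=0$ otherwise. If $\delta=1$, we may lift the box
in row $c$ of that column as well, and get $(t+1,t,-t-1,-t)$ and
$(t,t+1,-t-1,-t)$. We may also use that column, all $N$ columns of type $0011$,
and $s\ge1$ columns of type $0111$ or $1011$, in which we lift from row $d$. This
gives
\[
(N+s,\,N+1,\,-N-1,\,-N-s)\qquad\text{or}\qquad(N+1,\,N+s,\,-N-1,\,-N-s),
\]
respectively. These two types do not both occur, since the first forces
$w(a)<w(b)$ and the second forces $w(a)>w(b)$. Hence we have
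$N+\delta(2N+N_{0111}+N_{1011})$ distinct differences.

The total gain is at least the sum, over all choices of rows, of the terms in
Table \ref{tab2}. Each term counts choices of columns of prescribed types. For
each permutation $u$ listed beside it, \eqref{rothe} shows that the indicated
rows and columns of $D(u)$ are such a choice, and they use every index. Grouping
by index sets as in Section \ref{sec41} completes the proof.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
term & rows & set of columns & permutations $u$\\ \hline
$N_{010}N_{001}$ & $1,2,4$ & $3,5$ & 13254\\
$2N_{011}N_{001}$ & $1,2,3$ & $4,5$ & 13524, 13542 (each counted twice)\\
$N_{101}N_{001}$ & $1,2,3$ & $4,5$ & 31524, 31542\\
$\binom{N_{001}}2$ & $1,2,3$ & $4,5$ & 12534, 12543, 21534, 21543\\
$\binom{N_{011}}2$ & $1,2,3$ & $4,5$ & 14523, 14532, 15423, 15432\\ \hline
$N_{0100}N_{0110}N_{0111}$ & $1,2,3,4$ & $3,4,5$ & 15432\\
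$N_{0011}$ & $1,2,3,4$ & $5$ & 12453, 12543, 21453, 21543\\
$2\delta N_{0011}$ & $1,2,3,4$ & $4,5$ & 12543, 21543 (each counted twice)\\
$\delta N_{0111}$ & $1,2,3,4$ & $4,5$ & 13542\\
$\delta N_{1011}$ & $1,2,3,4$ & $4,5$ & 31542
\end{tabular}
\caption{The additional terms in Theorem \ref{sharp}.}\label{tab2}
\end{table}

\subsection{The positivity conjecture}

Guo and Lin conjectured that $d_u\ge0$ for every $u$, and verified this up to
length eight \cite[Conjecture 5.7]{GL}. This would have implied Theorems
\ref{main} and \ref{sharp}, but it fails at length nine.

\begin{prop}
For $u=134562897$ we have $d_u=-1$.
\end{prop}

\begin{proof}
For $S\subseteq[9]$, let $\theta(S)$ be the value of $\theta$ on the pattern of
$u$ in positions $S$, with $\theta(\emptyset)=1$. By inclusion--exclusion,
$d_u=\sum_S(-1)^{9-|S|}\theta(S)$. The nonempty columns of $D(u)$ are
$\{2,3,4,5\}$, labelled $6$, and $\{7,8\}$, labelled $9$. We compute $\theta(S)$
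by Proposition \ref{supp}, keeping the rows and columns indexed by $S$.

Fix $T=S\cap\{1,6,7,8,9\}$ and put $m=|S\cap\{2,3,4,5\}|$. Let
$h=|T\cap\{7,8\}|$ if $9\in T$, and $h=0$ otherwise. The second column has $h$
boxes, which can occupy any $h$ of the first $|S|-1$ rows. If
$\{1,6\}\not\subseteq T$, the first column is absent or cannot move, so
$\theta(S)=\binom{m+|T|-1}h$. Otherwise its $m$ boxes can occupy all but any one
of the first $m+1$ rows. Then $\theta(S)$ is the number of distinct vectors
$\sum_{j\in H}e_j-e_i$ with $H\subseteq[m+2+h]$, $|H|=h$ and $i\in[m+1]$.
Separating the cases $i\notin H$ and $i\in H$ gives
\[
\theta(S)=(m+1)\binom{m+1+h}{h}+\binom{m+2+h}{h-1},
\]
with one exception. When $h=2$ and $m=0$, the vector $e_1$ is not obtained, and
we must subtract $1$. This exception is the single set $S=\{1,6,7,8,9\}$.

Apart from this correction, $\theta(S)$ is for each $T$ a polynomial $g_T(m)$ of
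degree at most three, so $\sum_{m=0}^4(-1)^m\binom4m g_T(m)=0$. Only the
correction survives in the sum for $d_u$, and it contributes
$(-1)^{9-5}\cdot(-1)=-1$.
\end{proof}

This example concerns $\theta_w$ only. It does not contradict Gao's conjecture
on $\nu_w$.

\end{document}
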